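\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hom}{\operatorname{\mathbb{H}om}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Norms on the groups associated to II$_1$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Brown and Capraro realized the topology of the $\Hom$ semigroup of two II$_1$-factors by a norm on its Grothendieck group, assuming that the target is an ultrapower of a McDuff factor. We remove this assumption: for any pair of II$_1$-factors, the distance between unitary orbits is bi-H\"older equivalent to a seminorm, with universal constants. A bi-Lipschitz equivalence is impossible in general. We also show that a complete norm can be used for every target exactly when the (separable) domain has property (T), and that no Banach space norm works for the pair $(L\F_2,R^\omega)$.
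\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Fix a free ultrafilter $\omega$ on $\mathbb N$ and let $R$ be the hyperfinite II$_1$-factor. For II$_1$-factors $N$ and $M$, write $\Hom(N,M)$ for the set of unitary conjugacy classes of unital embeddings $N\to M$. Brown \cite{Br} discovered that one can form convex combinations in $\Hom(N,R^\omega)$ when $N$ is separable, and Capraro and Fritz \cite{Ca-Fr} proved that spaces of this kind are closed convex subsets of Banach spaces. Brown and Capraro \cite{Br-Ca} then built an ambient group out of the embeddings themselves.

\begin{definition}[\cite{Br-Ca}] Give $B(\ell^2)\bar\otimes M$ the trace with $\Tr(e_{11}\otimes1)=1$, and let $M^\infty$ consist of the elements whose support has finite trace. The unitary conjugacy classes of $*$-homomorphisms $N\to M^\infty$ form a cancellative monoid $\Hom(N,M^\infty)$ under direct sum. Its Grothendieck group is $\G(N,M)$. For $a=[\pi]$ we put $\Tr(a)=\Tr(\pi(1))$.
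\end{definition}

The main theorem of \cite{Br-Ca} has two halves. The first says that $\G(N,M)$ is a topological group, acted on by $\mathrm{Out}(N)$ and $\mathrm{Out}(B(\ell^2)\bar\otimes M)$. The second says that if $N$ is separable and $M=X^\omega$ with $X$ McDuff, then $\G(N,M)$ is a Banach space whose norm realizes the topology of pointwise convergence. Later, Chirvasitu \cite{Ch} studied the order and the cone structures of these monoids for general von Neumann algebras, and Atkinson \cite{At} extended the convex structure to C$^*$-algebraic domains, still with McDuff targets. For an arbitrary ultraproduct $M$, Atkinson and Kunnawalkam Elayavalli \cite{AKE} showed that $\Hom(N,M)$ is nonseparable whenever $N\subset R^\omega$ is nonamenable. Our aim is to realize the topology by seminorms with no assumption on $M$.

\begin{definition}\label{def:norms} A \emph{test family} $\mu$ is a finite or countable family of self-adjoint contractions $x_j\in N$, with weights $\mu_j>0$ summing to $1$. It is \emph{generating} if $x_1=1$ and the $x_j$ generate $N$. We set
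$$
d_\mu([\pi],[\rho])=\inf_{u}\sum_j\mu_j\|u\pi(x_j)u^*-\rho(x_j)\|_1,
$$
where $u$ runs over the unitaries of $B(\ell^2)\bar\otimes M$. For $g\in\G(N,M)$ we set
$$
\|g\|_\mu=\inf\Big\{\frac1n d_\mu(a,b): n\geq1,\ ng=a-b\Big\},\qquad \|g\|_{\Tr}=\inf\{\Tr(a+b):g=a-b\},
$$
where $a$ and $b$ run over $\Hom(N,M^\infty)$.
\end{definition}

The pseudometrics $d_\mu$ define the topology of pointwise convergence.\footnote{As in \cite{Br} and \cite[Remark 6]{Br-Ca}, this means pointwise $2$-norm convergence of representatives. The $1$-norm gives the same topology and, unlike the $2$-norm, is additive over direct sums. Numbered references to \cite{Br-Ca} are to its arXiv version.} By a seminorm on an abelian group we mean a subadditive function $q\geq0$ with $q(kg)=|k|q(g)$ for $k\in\mathbb Z$. In Section 2 we check that $\|\cdot\|_\mu$ is the largest seminorm dominated by $d_\mu$, and that the two agree in the setting of \cite{Br-Ca}.

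In general, comparing them means showing that two embeddings which are almost conjugate after tensoring with $1\in\Mat_n=M_n(\mathbb C)$ were almost conjugate to begin with, uniformly in $n$. Qualitatively, this follows from Haagerup's theorem on $\delta$-related tuples \cite[Theorem 4.2]{Ha}, which would suffice for the purely topological conclusions of Theorem \ref{thm:main}. In Section 3 we prove a polynomial bound, independent of the algebra and of the length of the tuples; we know of no earlier bound of this kind. The proof moves the conjugating unitary by small random M\"obius transformations until it nearly commutes with $\Mat_n$. The best one could hope for is that $d_\mu$ is always equivalent to a seminorm. Section 4 disproves this, using a Gaussian inequality proved in the appendix.

Section 5 deals with scalar multiplication and completeness. Here two assertions of \cite{Br-Ca} need correcting. The quotient topology placed on $\G(N,M)$ in that paper need not be a group topology; the seminorms $\|\cdot\|_\mu$ provide a substitute. Also, even for $M=R^\omega$, one must in general pass to a completion to get a Banach space. The realization of $\Hom(N,R^\omega)$ as a closed convex subset of a Banach space is unaffected.

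Here are our results.

\begin{theorem}\label{thm:main} Let $N$ and $M$ be arbitrary II$_1$-factors.
\begin{enumerate}
\item For every test family $\mu$ and all $a,b\in\Hom(N,M^\infty)$,
$$
\|a-b\|_\mu\ \leq\ d_\mu(a,b)\ \leq\ 4\,\Tr(a+b)^{13/14}\,\|a-b\|_\mu^{1/14}.
$$
The seminorms $\|\cdot\|_\mu$ make $\G(N,M)$ a (possibly non-Hausdorff) topological group, on which $\mathrm{Out}(N)$ and $\mathrm{Out}(B(\ell^2)\bar\otimes M)$ act by homeomorphisms. They induce on $\Hom(N,M^\infty)$ the topology of pointwise convergence.
\item If $N$ is separable and $\mu$ is generating, then $\|\cdot\|_\mu$ alone induces that topology. If moreover $M$ is any ultraproduct of II$_1$-factors along $\omega$, then $\|\cdot\|_\mu$ is a norm, and $\G(N,M)$ is a subgroup of a Banach space in which $\Hom(N,M^\infty)$ is closed.
\item The estimate in (1) fails for every exponent larger than $1/2$ in place of $1/14$, whatever the constant. This happens already for unital embeddings of $L\F_3$ into one separable factor $X$, or into $X^\omega$, and one finite test family.
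\end{enumerate}
\end{theorem}

Thus the best exponent lies in $[1/14,1/2]$. We have not determined it.

\begin{theorem}\label{thm:complete} Let $N$ and $X$ be separable II$_1$-factors.
\begin{enumerate}
\item If $N$ or $X$ is McDuff, then $\G(N,X^\omega)$ is a vector space, and a Banach space for $\|\cdot\|_{\Tr}$. Conversely, $\G(X,X^\omega)$ is a vector space only if $X$ is McDuff.
\item $N$ has property (T) if and only if, for every II$_1$-factor $M$, the topology of $\Hom(N,M^\infty)$ is induced by a complete norm on $\G(N,M)$.
\item Addition in $\G(L\F_2,X^\omega)$ is discontinuous for the quotient of the product topology on $\Hom(L\F_2,(X^\omega)^\infty)^2$. If $X$ is McDuff, no Banach space norm on the vector space $\G(L\F_2,X^\omega)$ induces the topology of $\Hom(L\F_2,X^\omega)$.
\end{enumerate}
\end{theorem}

\section{Constructing the seminorms}

Since $N$ has a unique trace, every $*$-homomorphism $\pi\colon N\to M^\infty$ satisfies
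\begin{equation}\label{eq:isometric}
\|\pi(x)\|_1=\Tr(\pi(1))\,\|x\|_1\qquad(x\in N).
\end{equation}
The following inequalities are immediate from the definition, the last one when $x_1=1$:
\begin{equation}\label{eq:basic}
\begin{gathered}
d_\mu(a+a',b+b')\leq d_\mu(a,b)+d_\mu(a',b'),\\
d_\mu(a,0)\leq\Tr(a),\qquad \mu_1|\Tr(a)-\Tr(b)|\leq d_\mu(a,b).
\end{gathered}
\end{equation}
The next lemma is a discrete version of the translation invariance argument in \cite{Ca-Fr}.

\begin{lemma}\label{lem:seminorm}
$\|\cdot\|_\mu$ is the largest seminorm $q$ on $\G(N,M)$ such that $q(a-b)\leq d_\mu(a,b)$ for all $a,b\in\Hom(N,M^\infty)$. Moreover,
$$
\|a-b\|_\mu=\inf_{n\geq1}\frac1n d_\mu(na,nb).
$$
\end{lemma}

\begin{proof} If $ng=a-b$ and $mg'=a'-b'$, then $nm(g+g')=(ma+na')-(mb+nb')$, so subadditivity follows from \eqref{eq:basic}. The definition gives $\|-g\|_\mu=\|g\|_\mu$ and $k\|g\|_\mu\leq\|kg\|_\mu$ for $k\geq1$. Hence $\|\cdot\|_\mu$ is a seminorm. Its maximality is clear, as is the inequality $\leq$ in the formula.

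Suppose $n(a-b)=a'-b'$. Then $na+b'=nb+a'$, so $d_\mu(na+b',nb+b')\leq d_\mu(a',b')$. Replacing one copy of $na$ by $nb$ at a time, we get $d_\mu(kna+b',knb+b')\leq k\,d_\mu(a',b')$. Therefore
$$
d_\mu(kna,knb)\leq k\,d_\mu(a',b')+2\Tr(b').
$$
Divide by $kn$ and let $k\to\infty$.
\end{proof}

\begin{remark}
{\rm Suppose $M$ is McDuff, or an ultrapower of a McDuff factor. Then the map $x\mapsto x\otimes1$ is a pointwise $2$-norm limit of isomorphisms $M\to M\otimes\Mat_n$, because this is true for $R$. Such an isomorphism induces a bijection of $\Hom(N,M^\infty)$ which multiplies $d_\mu$ by $n$, and these bijections converge pointwise to $a\mapsto na$. Thus $d_\mu(na,nb)=n\,d_\mu(a,b)$, and so $\|a-b\|_\mu=d_\mu(a,b)$. This is the mechanism at work in \cite{Br} and \cite{Br-Ca}.}
\end{remark}

\section{Removing an amplification}

Fix a tracial von Neumann algebra $(P,\tau)$, self-adjoint contractions $x_j,y_j\in P$, and weights $\mu_j>0$ summing to $1$. For $v$ in any tracial von Neumann algebra containing $P$, put
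$$
\delta(v)=\big(\mu_j^{1/2}(vx_j-y_jv)\big)_j,\qquad D(v)=\|\delta(v)\|_2,\qquad D_1(v)=\sum_j\mu_j\|vx_j-y_jv\|_1 .
$$
Here $\delta(v)$ lies in a direct sum of $L^2$-spaces, and products and adjoints are taken componentwise. Traces are normalized, so $D_1\leq D$.

\begin{theorem}\label{thm:rounding}
If there is a unitary $U_0\in P\otimes\Mat_n$ with $D(U_0)\leq\e$, then
$$
\inf_{u\in U(P)}D_1(u)\leq3\e^{1/7}\qquad\text{and}\qquad\inf_{u\in U(P)}D(u)\leq3\e^{1/13}.
$$
\end{theorem}

We need two algebraic facts. The first is the Leibniz rule
\begin{equation}\label{eq:leibniz}
\delta(v_1v_2^*v_3)=\delta(v_1)v_2^*v_3-v_1\delta(v_2)^*v_3+v_1v_2^*\delta(v_3).
\end{equation}
By induction, for an alternating word of odd length,
\begin{equation}\label{eq:words}
D(v_1v_2^*v_3\cdots v_{2m+1})\leq\sum_iD(v_i)\prod_{l\neq i}\|v_l\|.
\end{equation}
The second concerns the Potapov--M\"obius transformations (see \cite{Har}). For $\|h\|<1$ and $\|v\|\leq1$, let
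$$
\Psi_h(v)=h+(1-hh^*)^{1/2}\,v\,(1+h^*v)^{-1}(1-h^*h)^{1/2}.
$$
With $k=(1+h^*v)^{-1}(1-h^*h)^{1/2}$ we have
$$
\begin{pmatrix}h&(1-hh^*)^{1/2}\\(1-h^*h)^{1/2}&-h^*\end{pmatrix}\begin{pmatrix}1\\vk\end{pmatrix}=\begin{pmatrix}\Psi_h(v)\\k\end{pmatrix}.
$$
The square matrix is unitary, so $1-\Psi_h(v)^*\Psi_h(v)=k^*(1-v^*v)k$. In a finite von Neumann algebra, $\Psi_h$ therefore maps unitaries to unitaries.

\begin{definition} A norm continuous function $U$ from the closed unit disc to $P\otimes\Mat_n$ is \emph{admissible} if it is holomorphic in the open disc, unitary on the circle $\mathbb T$, and $U(0)\in P\otimes1$. Its \emph{defect} is $\beta(U)=1-\|U(0)\|_2^2$.
\end{definition}

An admissible function takes contractive values, by the maximum principle. We regard it as a unitary in $P\otimes\Mat_n\bar\otimes L^\infty(\mathbb T)$, which gives a meaning to $D(U)$. By the mean value property, its conditional expectation onto $P$ is $E_P(U)=U(0)$. In particular $D(U(0))\leq D(U)$. If $h\in P$ and $\|h\|<1$, then $z\mapsto\Psi_h(U(z))$ is again admissible.

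We will push $U$ towards a randomly chosen matrix entry of itself, somewhat in the spirit of Eldan's stochastic localization \cite{El}. Choose $i,l\in\{1,\ldots,n\}$ and $\zeta,z_0\in\mathbb T$ uniformly and independently. For $0<t\leq1/(16n)$ define
\begin{equation}\label{eq:step}
w=U(0),\qquad g=\sqrt n\,\zeta\,U_{il}(z_0)\in P,\qquad h=tw+\sqrt t\,g,\qquad U'=\Psi_h(U).
\end{equation}
Note that $\|h\|\leq2\sqrt{nt}\leq1/2$, so $U'$ is admissible. We write $\E$ for the average over the random choices.

\begin{lemma}\label{lem:step} There is a constant $C_n$, depending only on $n$, such that
$$
\E\,D(U')^2\leq(1+12t+C_nt^{3/2})D(U)^2,\qquad \E\,\beta(U')\leq(1-t)\beta(U)+C_nt^{3/2}.
$$
\end{lemma}

\begin{proof} Summing over the matrix entries shows that, for $c\in P$,
\begin{equation}\label{eq:cov}
\E\,g^*cg=E_P(U^*cU),\qquad\E\,gcg^*=E_P(UcU^*),\qquad\E\,D(g)^2=D(U)^2.
\end{equation}
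In particular $\E\,g^*g=\E\,gg^*=1$. Because of the phase $\zeta$, any term containing unequal numbers of $g$'s and $g^*$'s has mean zero.

\emph{Expansion.} For a contraction $v$, the element $\Psi_h(v)-h$ is a series in the alternating words $(hh^*)^{k_1}v(h^*v)^{k_2}(h^*h)^{k_3}$, with coefficients of modulus at most $1$. There are at most $(r+1)^2$ words of degree $r$ in $h,h^*$. Each has norm at most $\|h\|^r$, and by \eqref{eq:words} its value under $D$ is at most
$$
r\|h\|^{r-1}D(h)+(r+1)\|h\|^rD(v).
$$
Also $D(h)\leq\sqrt t\,(D(U)+D(g))$. For $v=U$ or $v=w$, collecting powers of $t$ therefore gives
\begin{equation}\label{eq:expansion}
\Psi_h(v)=v+\sqrt t\,A(v)+tB(v)+t^{3/2}Z(v),
\end{equation}
where
$$
A(v)=g-vg^*v,\qquad B(v)=w-vw^*v+vg^*vg^*v-\tfrac12gg^*v-\tfrac12vg^*g.
$$
Each of $A(v)$, $B(v)$, $Z(v)$ has norm $O(1)$, and its value under $D$ is $O(D(U)+D(g))$. Here and below, implied constants depend only on $n$. By \eqref{eq:cov},
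$$
\E A(v)=0,\qquad\E B(v)=w-vw^*v-v.
$$

\emph{The first inequality.} From \eqref{eq:expansion} and \eqref{eq:cov},
\begin{equation}\label{eq:ito}
\E\,D(U')^2=D(U)^2+t\Big(\E\,D(A(U))^2+2\operatorname{Re}\langle\delta(U),\delta(\E B(U))\rangle\Big)+O(t^{3/2})D(U)^2.
\end{equation}
By \eqref{eq:words}, $D(w-Uw^*U)\leq4D(U)$. Hence
$$
2\operatorname{Re}\langle\delta(U),\delta(\E B(U))\rangle\leq8D(U)^2-2D(U)^2=6D(U)^2.
$$
Averaging over $\zeta$ gives $\E\,D(A(U))^2=D(U)^2+\E\,D(Ug^*U)^2$. By \eqref{eq:leibniz}, $\delta(Ug^*U)=T_1-T_2+T_3$ with
$$
T_1=\delta(U)g^*U,\qquad T_2=U\delta(g)^*U,\qquad T_3=Ug^*\delta(U),
$$
and \eqref{eq:cov} gives $\E\|T_k\|_2^2=D(U)^2$ for $k=1,2,3$. The $j$-th component of $U^*\delta(U)$ is the self-adjoint element $K_j=\mu_j^{1/2}(x_j-U^*y_jU)$, and $\E\,g^*\delta(g)_j=E_P(K_j)$. Thus
$$
\E\langle T_1,T_2\rangle=\sum_j\E\,\tau\big(g^*\delta(g)_jK_j\big)=\sum_j\|E_P(K_j)\|_2^2\geq0.
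$$
In the same way, with $K_j'=\delta(U)_jU^*=\mu_j^{1/2}(Ux_jU^*-y_j)$,
$$
\E\langle T_3,T_2\rangle=\sum_j\E\,\tau\big(\delta(g)_jg^*K_j'\big)=\sum_j\|E_P(K_j')\|_2^2\geq0.
$$
Consequently $\E\,D(Ug^*U)^2\leq\E\|T_1+T_3\|_2^2+\E\|T_2\|_2^2\leq5D(U)^2$. The coefficient of $t$ in \eqref{eq:ito} is therefore at most $(1+5+6)D(U)^2$.

\emph{The second inequality.} We have $U'(0)=\Psi_h(w)$ and $\E B(w)=-ww^*w$. Moreover, by \eqref{eq:cov},
$$
\E\|A(w)\|_2^2=1+\E\|wg^*w\|_2^2=1+\|wU^*w\|_2^2\geq1+\|E_P(wU^*w)\|_2^2=1+\tau(|w|^6).
$$
So \eqref{eq:expansion} yields
$$
\E\|U'(0)\|_2^2\geq\|w\|_2^2+t\,\tau(1+|w|^6-2|w|^4)-O(t^{3/2}).
$$
Since $1+s^6-2s^4=(1-s^2)+s^2(1-s^2)^2\geq1-s^2$, the coefficient of $t$ is at least $\beta(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rounding}] We may assume $0<\e<1$. The function $z\mapsto zU_0$ is admissible, has defect $1$, and its value under $D$ is at most $\e$. Fix $T>0$. For large $m$, apply the step \eqref{eq:step} $m$ times in succession, with $t=T/m$ and fresh random choices each time. The resulting admissible function $U$ depends continuously on these choices. By Lemma \ref{lem:step}, as $m\to\infty$,
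$$
\E\,D(U)^2\leq e^{12T}\e^2+o(1),\qquad\E\,\beta(U)\leq e^{-T}+o(1).
$$
The constant $C_n$ affects only the terms $o(1)$.

Write $w=U(0)=u|w|$ with $u\in U(P)$. Both $\|u-w\|_1$ and $\|u-w\|_2^2$ are at most $\tau(1-|w|^2)=\beta(U)$. Since $D_1(w)\leq D(w)\leq D(U)$, we obtain
$$
\E\,D_1(u)\leq e^{6T}\e+2e^{-T}+o(1),\qquad\E\,D(u)\leq e^{6T}\e+2e^{-T/2}+o(1).
$$
Take $e^{-T}=\e^{1/7}$ in the first estimate and $e^{-T/2}=\e^{1/13}$ in the second.
\end{proof}

Although we will not need it, this gives a polynomial form of Haagerup's theorem under its original hypothesis.

\begin{corollary} Let $\e>0$, and let $(v_i)$ be a sequence in $P$ with $\sum v_i^*v_i=\sum v_iv_i^*=1$ and $\sum D(v_i)^2\leq\e^2$. Then $D(u)\leq4\e^{1/39}$ for some $u\in U(P)$.
\end{corollary}

\begin{proof} Let $g=\sum v_i\otimes c_i$, where the $c_i\in L\F_\infty$ are free standard circular elements. Then $D(g)\leq\e$. By the free Wick formula the moments of $g^*g$ are the Catalan numbers, so $|g|$ has density $\frac1\pi\sqrt{4-s^2}$ on $[0,2]$. Write $g=U|g|$ with $U$ unitary, and put $v=U\min(|g|/\eta,1)$, so that $\|U-v\|_2^2\leq\eta$.

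For self-adjoint $k$, the spectral theorem gives $\|[f(k),x]\|_2\leq\mathrm{Lip}(f)\|[k,x]\|_2$. Applied to $k=\left(\begin{smallmatrix}0&g^*\\g&0\end{smallmatrix}\right)$ and $x=x_j\oplus y_j$, this shows $D(v)\leq\e/\eta$. With $\eta=\e^{2/3}$ we get $D(U)\leq3\e^{1/3}$. Finally, embed $L\F_\infty$ in an ultraproduct of matrix algebras, lift $U$ to unitaries in the algebras $P\otimes\Mat_n$, and apply Theorem \ref{thm:rounding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)] The left inequality is in Lemma \ref{lem:seminorm}. For the right one, write $a=[\pi]$ and $b=[\rho]$ with $\pi(1)\perp\rho(1)$. Let $e=\pi(1)+\rho(1)$, $s=\Tr(e)$ and $P=eM^\infty e$; we may assume $s>0$. Let $\eta>\|a-b\|_\mu$. By Lemma \ref{lem:seminorm}, there are $n$ and a unitary $W\in B(\ell^2)\bar\otimes M\otimes\Mat_n$ such that
$$
\sum_j\mu_j\|W(\pi(x_j)\otimes1)W^*-\rho(x_j)\otimes1\|_1<n\eta,
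$$
where $\Mat_n$ carries the unnormalized trace.

The projection $W(\pi(1)\otimes1)W^*\vee(\rho(1)\otimes1)$ has trace at most $ns$. So it can be moved under $e\otimes1$ by a unitary which is the identity on the range of $\rho(1)\otimes1$. Multiplying $W$ on the left by this unitary does not change the sum above. Now $W(\pi(1)\otimes1)$ is a partial isometry in $P\otimes\Mat_n$, and we extend it to a unitary $U_0$ of that algebra.

Apply Theorem \ref{thm:rounding} to the tuples $(\pi(x_j))$ and $(\rho(x_j))$. For the normalized trace, $D(U_0)^2\leq2D_1(U_0)<2\eta/s$. Hence
$$
d_\mu(a,b)\leq s\inf_{u\in U(P)}D_1(u)\leq3s(2\eta/s)^{1/14}\leq4s^{13/14}\eta^{1/14}.
$$

Any family of seminorms defines a group topology. By \eqref{eq:basic} and Lemma \ref{lem:seminorm}, $\Tr$ is continuous for it. The two inequalities then show that its restriction to $\Hom(N,M^\infty)$ is the topology defined by the $d_\mu$. Automorphisms of $N$ permute the seminorms. An automorphism of $B(\ell^2)\bar\otimes M$ multiplies each of them by the factor by which it scales the trace.
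\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)] Suppose that $(\pi_k(x_j))_k$ is Cauchy in the $1$-norm for each $j$. Then so is $(\pi_k(x))_k$ for every polynomial $x$ in the $x_j$ and, by \eqref{eq:isometric}, for every $x\in N$. The pointwise limit is a $*$-homomorphism $N\to M^\infty$, determined by its values on the $x_j$. This shows that $d_\mu$ alone defines the topology. It also shows that $d_\mu$ is complete, since a sequence of classes with summable successive distances has representatives of this kind.

We have $\mu_1|\Tr(a)-\Tr(b)|\leq\|a-b\|_\mu$. By part (1), $d_\mu$ and $\|\cdot\|_\mu$ thus have the same convergent sequences and the same Cauchy sequences in $\Hom(N,M^\infty)$.

Let $M$ be an ultraproduct and $\|a-b\|_\mu=0$. The proof of part (1) shows that $\pi$ and $\rho$ are approximately unitarily equivalent in $P$, which is again an ultraproduct. By the usual diagonal argument they are unitarily equivalent (cf.\ \cite[Theorem 3.1]{Sh}). So $\|\cdot\|_\mu$ is a norm. It extends to $\G(N,M)\otimes\mathbb Q$, whose completion is a real Banach space, and $\Hom(N,M^\infty)$ is closed there because it is complete.
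\end{proof}

\section{An upper bound for the exponent}

Theorem \ref{thm:main}(3) follows from the next proposition. By the maximality in Lemma \ref{lem:seminorm}, it also shows that $d_\mu$ need not be bi-Lipschitz equivalent to any seminorm on $\G(N,M)$. Let $\gamma_1,\gamma_2,\gamma_3$ be free generators of $\F_3$. Let $\mu$ give weight $1/7$ to $1$ and to the real and imaginary parts of the corresponding unitaries in $L\F_3$. In this section and in the appendix, $C$ denotes a positive absolute constant which may change from line to line.

\begin{proposition} There are a separable II$_1$-factor $X$ and unital embeddings $\pi_n,\rho_n\colon L\F_3\to X$, $n\geq2$, such that for both $M=X$ and $M=X^\omega$,
$$
\|[\pi_n]-[\rho_n]\|_\mu\leq\frac1n,\qquad d_\mu([\pi_n],[\rho_n])\geq\frac1{C\sqrt n}.
$$
\end{proposition}

\begin{proof} \emph{The construction.} Let $\Omega$ be the probability space of independent triples $(G,\tilde G,p)$, where $G$ and $\tilde G$ are $2n\times n$ matrices with independent standard real Gaussian entries, and $p$ is the projection onto a uniformly random line in $\mathbb R^n$. The formula
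\begin{equation}\label{eq:T}
T(G,\tilde G,p)=\big(G(1-p)+\tilde Gp,\ \tilde G(1-p)+Gp,\ p\big)
\end{equation}
defines a measure preserving involution. Let $S\colon\Omega\to\Mat_{2n}$ be the symmetry which is $1$ on the range of $G$ and $-1$ on its orthogonal complement. Then $S$ and $-S$ have the same law. The ranges of $G$ and $G\circ T$ almost surely share a subspace of dimension $n-1$, so the unnormalized trace norm of $S-S\circ T$ is at most $4$.

Let $\epsilon\in\{\pm1\}$ be the sign of the entry $S_{11}$, which is almost surely nonzero. Put
$$
V=\epsilon S,\qquad c=\epsilon\cdot(\epsilon\circ T),\qquad\text{so that}\qquad V-c\,(V\circ T)=\epsilon\,(S-S\circ T).
$$
Let $A=L^\infty(\Omega)$, and let $B\subset A$ consist of the functions of $V$. The conditional measures of $\Omega$ given $V$ have no atoms. By Rokhlin's theorem we can therefore identify $\Omega$ with a product $\Omega_0\times[0,1]^{\F_2}$ in such a way that $B=L^\infty(\Omega_0)$. Let $\F_2=\langle\gamma_1,\gamma_2\rangle$ act by the Bernoulli shift on the second factor, and let $\gamma_3$ act by $T$.

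Set $P_n=A\rtimes\F_3$, and let $u_1,u_2,u_3\in P_n$ be the canonical unitaries of the generators. With $c_1=c_2=1$ and $c_3=c$, define
$$
\pi_n(\gamma_i)=u_i,\qquad\rho_n(\gamma_i)=c_iu_i.
$$
Both maps send nontrivial group elements to unitaries of trace zero, so they extend to $L\F_3$. Finally, let $X$ be the tracial free product of all the $P_n$. It is a separable II$_1$-factor.

\emph{The upper bound.} The unitary $V\in A\otimes\Mat_{2n}$ commutes with $u_1$ and $u_2$, and
$$
Vu_3V^*-cu_3=\big(V-c\,(V\circ T)\big)u_3V^*
$$
has unnormalized $1$-norm at most $4$. Hence $d_\mu(2n[\pi_n],2n[\rho_n])\leq8/7$, which gives $\|[\pi_n]-[\rho_n]\|_\mu\leq1/n$.

\emph{Two spectral gaps.} Consider the representation of $\F_2$ by conjugation on $L^2(X)\ominus L^2(B)$. On $L^2(A)\ominus L^2(B)$ it is a multiple of the regular representation. The same is true on $L^2(X)\ominus L^2(P_n)$, which is a multiple of the coarse $P_n$-bimodule. On $L^2(P_n)\ominus L^2(A)$ it is a sum of representations induced from cyclic subgroups, because nontrivial elements of $\F_3$ have cyclic centralizers. So the whole representation is weakly contained in the regular one, and nonamenability of $\F_2$ gives
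\begin{equation}\label{eq:gap2}
\|v-E_B(v)\|_2^2\leq C\sum_{i=1,2}\|v-u_ivu_i^*\|_2^2\qquad(v\in X).
\end{equation}
For a projection $v\in A$ we have $\|v-E_B(v)\|_1=2\|v-E_B(v)\|_2^2$ and $\|v-u_ivu_i^*\|_2^2=\|v-u_ivu_i^*\|_1$. Integrating over the level sets of the real and imaginary parts, we deduce
\begin{equation}\label{eq:gap1}
\|y-E_B(y)\|_1\leq C\sum_{i=1,2}\|y-u_iyu_i^*\|_1\qquad(y\in A).
\end{equation}

\emph{The lower bound.} It suffices to treat $M=X^\omega$, where distances can only be smaller. Suppose $d_\mu([\pi_n],[\rho_n])<\eta$, as witnessed by a unitary $W$, and let $e=\pi_n(1)=\rho_n(1)$. Note that
$$
1-\|eWe\|_2^2=\|(1-e)We\|_2^2\leq\|We-eW\|_1<7\eta.
$$
A suitable coordinate of a lift of $eWe\in X^\omega$ is thus a contraction $v\in X$ with
$$
\|v\|_2^2\geq1-C\eta,\qquad\|v-c_iu_ivu_i^*\|_1\leq C\eta\quad(i=1,2,3).
$$
Put $y=E_A(v)$ and $z=E_B(v)$. By \eqref{eq:gap2}, $\|z\|_2^2\geq1-C\eta$. Since $E_A$ commutes with each $\Ad u_i$, we have $\|y-c_iu_iyu_i^*\|_1\leq C\eta$. By \eqref{eq:gap1}, $\|y-z\|_1\leq C\eta$, and therefore
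$$
\|z-c\,(z\circ T)\|_1\leq C\eta.
$$

Now $f=\epsilon z$ is an odd function of $S$. It is therefore a function of $G$ with mean zero, and $|f|\leq1$. Also $|f-f\circ T|=|z-c\,(z\circ T)|$. Proposition \ref{prop:gaussian} of the appendix gives $\|z\|_2^3\leq C\sqrt n\,\eta$. Together with $\|z\|_2^2\geq1-C\eta$, this forces $\eta\geq1/(C\sqrt n)$.
\end{proof}

\section{Vector spaces and completeness}

Call $[\pi]$ and $[\rho]$ \emph{disjoint} if there is no nonzero $v\in\rho(1)M^\infty\pi(1)$ with $v\pi(x)=\rho(x)v$ for all $x\in N$. The decomposition in the next lemma is a form of the lattice property established in \cite{Ch}.

\begin{lemma}\label{lem:jordan} Every $g\in\G(N,M)$ is uniquely a difference $g_+-g_-$ of disjoint classes, and $\|g\|_{\Tr}=\Tr(g_++g_-)$. This is a complete norm, and $d_\mu(a,b)\leq\|a-b\|_{\Tr}$ for every $\mu$.
\end{lemma}

\begin{proof} Let $g=a-b$. A maximal intertwining partial isometry between representatives of $a$ and $b$ gives $a=a'+c$ and $b=b'+c$. The classes $a'$ and $b'$ are disjoint, since the polar part of a nonzero intertwiner would contradict maximality.

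Suppose also $g=a''-b''$ with $a'',b''$ disjoint. Then $a'+b''=a''+b'$. A partial isometry implementing this equality has no component from $a'$ to $b'$ and none from $b''$ to $a''$. Hence $a'=a''$ and $b'=b''$.

Thus every expression $g=a-b$ has $a=g_++c$ and $b=g_-+c$. This gives the formula for $\|g\|_{\Tr}$ and, by \eqref{eq:basic}, the bound on $d_\mu$. Subadditivity is clear from Definition \ref{def:norms}, and homogeneity follows from $(kg)_\pm=kg_\pm$ for $k\geq1$. If $\sum\|g_k\|_{\Tr}<\infty$, then the infinite direct sums of the $(g_k)_+$ and of the $(g_k)_-$ have finite trace, and their difference is the sum of the series $\sum g_k$.
\end{proof}

\begin{proposition}\label{prop:vector} $\G(N,M)$ admits a real vector space structure if and only if $\pi(N)'\cap\pi(1)M^\infty\pi(1)$ contains a unital copy of $\Mat_2$ for every $\pi\neq0$. In that case it has a unique such structure for which $\|\cdot\|_{\Tr}$ is a Banach space norm, and $\Hom(N,M^\infty)$ is a convex cone.
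\end{proposition}

\begin{proof} If $[\pi]=2g$, then $g_-=0$ by Lemma \ref{lem:jordan}. So $[\pi]$ is divisible by $2$ in the group exactly when it is in the monoid, that is, when its relative commutant contains $\Mat_2$ unitally. This proves necessity. Conversely, a normed group is torsion free, so under the stated condition multiplication by dyadic rationals is defined. By completeness it extends uniquely to a continuous multiplication by real numbers. Positive scalars preserve the monoid, as one sees from binary expansions and infinite direct sums.
\end{proof}

The scalar multiplication of \cite{Br-Ca} satisfies $\Tr(ta)=t\Tr(a)$. It is therefore continuous for $\|\cdot\|_{\Tr}$, and agrees with this one (cf.\ \cite[Section 3]{Ch}).

\begin{proof}[Proof of Theorem \ref{thm:complete}(1)] Each nonzero corner $P=\pi(1)(X^\omega)^\infty\pi(1)$ is the ultrapower of an amplification of $X$. If $N$ or $X$ is McDuff, then $P$ contains unital copies of $\Mat_2$ which almost commute with any given finite subset of $\pi(N)$. A diagonal argument produces one that commutes with $\pi(N)$, and Proposition \ref{prop:vector} applies. If $\G(X,X^\omega)$ is a vector space, the same proposition shows that $X'\cap X^\omega$ is noncommutative, so $X$ is McDuff by \cite{McD}.
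\end{proof}

The norm $\|\cdot\|_{\Tr}$ may induce a topology finer than pointwise convergence. A spectral gap gives a comparison in the other direction.

\begin{lemma}\label{lem:gap} Let $\mu$ be a test family with $x_1=1$. Suppose that
$$
\|\xi\|_2^2\leq K\sum_j\mu_j\|\rho(x_j)\xi-\xi\pi(x_j)\|_2^2\qquad\text{for all }\xi\in\rho(1)M^\infty\pi(1).
$$
Then $\Tr([\pi]+[\rho])\leq(4K+\mu_1^{-1})\,\|[\pi]-[\rho]\|_\mu$.
\end{lemma}

\begin{proof} Take $\xi=\rho(1)\pi(1)$. Then $\rho(x)\xi-\xi\pi(x)=\rho(1)(\rho(x)-\pi(x))\pi(1)$, so
$$
\Tr([\pi]+[\rho])=\|\pi(1)-\rho(1)\|_2^2+2\|\xi\|_2^2\leq(\mu_1^{-1}+4K)\sum_j\mu_j\|\pi(x_j)-\rho(x_j)\|_1.
$$
The hypothesis passes, with the same $K$, to arbitrary representatives of $n[\pi]$ and $n[\rho]$. Apply the last inequality to these and use Lemma \ref{lem:seminorm}.
\end{proof}

The forward implication below parallels Brown's proof that extreme points are discrete under property (T) \cite{Br}. For the converse we use Tan's theorem \cite[Theorem 1.1]{Ta}: a separable II$_1$-factor $N$ has property (T) if $N'\cap P^\omega=(N'\cap P)^\omega$ for every tracial von Neumann algebra $P\supset N$.

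\begin{proof}[Proof of Theorem \ref{thm:complete}(2)] Property (T) \cite{CJ} provides a finite test family $\mu$, with $x_1=1$, and a constant $K$ such that $\|\xi\|^2\leq K\sum\mu_j\|x_j\xi-\xi x_j\|^2$ in every $N$-$N$ correspondence without nonzero central vectors. If $[\pi]$ and $[\rho]$ are disjoint, the $2$-norm completion of $\rho(1)M^\infty\pi(1)$ is such a correspondence, by polar decomposition. Lemmas \ref{lem:jordan} and \ref{lem:gap} then give, for every test family $\nu$,
$$
d_\nu(a,b)\leq\|a-b\|_{\Tr}\leq(4K+\mu_1^{-1})\|a-b\|_\mu\leq(4K+\mu_1^{-1})\,d_\mu(a,b).
$$
So the complete norm $\|\cdot\|_{\Tr}$ induces the topology of pointwise convergence.

For the converse we only need $\Hom(N,M)$ to be Hausdorff for every separable II$_1$-factor $M\supset N$. The Polish group $U(M)$ acts continuously on the Polish space of unital embeddings $N\to M$, and the orbit of the inclusion is then closed. By Effros' theorem \cite{Ef}, the map from $U(M)$ onto this orbit is open. So if $(u_k)$ is a sequence of unitaries representing an element of $N'\cap M^\omega$, there are unitaries $v_k$ with $\lim_\omega\|v_k-1\|_2=0$ and $v_k^*u_k\in N'\cap M$. Hence $N'\cap M^\omega=(N'\cap M)^\omega$.

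Now let $P\supset N$ be any tracial von Neumann algebra. An element of $N'\cap P^\omega$ lies in $P_0^\omega$ for some separable $P_0$ with $N\subset P_0\subset P$. Apply the previous paragraph to the factor $M=P_0*L\mathbb Z$, and then take conditional expectations onto $P_0$. This puts the element in $(N'\cap P)^\omega$, and Tan's theorem applies.
\end{proof}

For the rest of the section, let $N=L\F_2$ and $M=X^\omega$. Let $\mu$ give equal weights to $1$ and to the real and imaginary parts of the two generators. The idea of twisting an embedding by a character, used below, appears in Ozawa's appendix to \cite{Br}.

\begin{lemma}\label{lem:sequences} There are $a_m$ ($m\geq1$) and $b_m$ ($m\geq0$) in $\Hom(N,M)$ such that:
\begin{enumerate}
\item each $b_m$ is divisible in $\Hom(N,M^\infty)$ by every positive integer;
\item $\inf_{m\neq m'}\|b_m-b_{m'}\|_\mu>0$;
\item $d_\mu(a_m,b_0)\to0$, while $\|a_m-b_0\|_{\Tr}=2$ for all $m\geq1$.
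\end{enumerate}
\end{lemma}

\begin{proof} Realize $\F_2$ as the finite index subgroup of $SL_2(\mathbb Z)$ generated by $\gamma_1=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\gamma_2=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. By Selberg's theorem (see \cite[Section 4.4]{Lu}), there is $\kappa>0$ such that
\begin{equation}\label{eq:selberg}
\sum_{i=1,2}\|\sigma(\gamma_i)\xi-\xi\|^2\geq\kappa\|\xi\|^2
\end{equation}
for every unitary representation $\sigma$ of $\F_2$ which has no nonzero invariant vectors and factors through reduction modulo some positive integer.

For an odd prime $\ell$, the group $\F_2$ maps onto $SL_2(\mathbb Z/\ell)$. The latter acts doubly transitively on the projective line, so the functions of sum zero form an irreducible representation $\sigma_\ell$ of dimension $\ell$. A fixed $\gamma\neq1$ in $\F_2$ is not scalar modulo $\ell$ once $\ell$ is large. It then fixes at most two points, and the normalized trace of $\sigma_\ell(\gamma)$ has modulus at most $1/\ell$.

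Choose distinct odd primes $\ell(m,k)$ for $m\geq0$ and $k\geq1$, and unital inclusions $\Mat_{\ell(m,k)}\subset X$. Then $\pi_m(\gamma)=(\sigma_{\ell(m,k)}(\gamma))_k$ defines an embedding $\pi_m\colon N\to X^\omega$. Put $b_m=[\pi_m]$. The II$_1$-factor $Q_m=\prod_\omega(\Mat_{\ell(m,k)}'\cap X)$ commutes with $\pi_m(N)$, which proves (1).

For $\ell\neq\ell'$, the representation $\xi\mapsto\sigma_{\ell'}(\gamma)\xi\sigma_\ell(\gamma)^*$ on $L^2(X)$ is a multiple of $\sigma_{\ell'}\otimes\bar\sigma_\ell$. It has no nonzero invariant vectors, so it satisfies \eqref{eq:selberg}. This inequality passes to the ultrapower, and Lemma \ref{lem:gap} gives (2).

Choose nontrivial characters $\chi_m\to1$ of $\F_2$ with $\sum_i|\chi_m(\gamma_i)-1|^2<\kappa$. Let $a_m$ be the class of the embedding $\gamma\mapsto\chi_m(\gamma)\pi_0(\gamma)$. Clearly $d_\mu(a_m,b_0)\to0$. An intertwiner $v$ from $\pi_0$ to this embedding satisfies $\pi_0(\gamma)v\pi_0(\gamma)^*=\overline{\chi_m(\gamma)}v$, so it is orthogonal to $Q_0$. Hence it has a lift $(v_k)$ with $v_k$ orthogonal to $\Mat_{\ell(0,k)}'\cap X$. By irreducibility, $v_k$ is orthogonal to all invariant vectors of $\Ad\sigma_{\ell(0,k)}$. So \eqref{eq:selberg} holds for $v$, which forces $v=0$. Thus $a_m$ and $b_0$ are disjoint, proving (3).
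\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}(3)] We use a standard argument with two fans of sequences (cf.\ \cite{Ba}). Let $q(a,b)=a-b$ be the quotient map from the metric space $\Hom(N,M^\infty)^2$, and consider
$$
F=\Big\{r(a_m-b_0)+\frac1rb_m:\ r,m\in\{1,2,\ldots\}\Big\}\subset\G(N,M).
$$
The homomorphism $\Tr$ is positive on $F$, so $0\notin F$.

We claim that $q^{-1}(F)$ is closed. Take a convergent sequence in it, and let $(r_k,m_k)$ be the parameters of its images. These images converge for $\|\cdot\|_\mu$ and are bounded for $\|\cdot\|_{\Tr}$. Their norms $\|\cdot\|_{\Tr}$ are at least $2r_k-1$, so we may assume that $r_k$ is constant. If $m_k\to\infty$, then $(b_{m_k})$ is Cauchy for $\|\cdot\|_\mu$ by Lemma \ref{lem:sequences}(3), contradicting Lemma \ref{lem:sequences}(2). So the images are constant along a subsequence. As $\|\cdot\|_\mu$ is a norm, the limit lies in $q^{-1}(F)$.

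Thus the complement of $F$ is a neighborhood of $0$ in the quotient topology. Let $O$ be any open neighborhood of $0$. Since $q^{-1}(O)$ is a neighborhood of $(0,0)$ and $d_\mu(b_m/r,0)\leq1/r$, there is $r$ with $b_m/r\in O$ for all $m$. Since $q^{-1}(O)$ is also a neighborhood of $(rb_0,rb_0)$, we have $r(a_m-b_0)\in O$ for large $m$. So $O+O$ meets $F$, and addition is discontinuous at $(0,0)$.

Finally, let $X$ be McDuff, and suppose that a Banach space norm $\|\cdot\|$ induces the topology of $\Hom(N,M)$. This set is then bounded. Otherwise there are $c_k\in\Hom(N,M)$ with $\|c_k-b_0\|\geq k$, and $b_0+(c_k-b_0)/k$ converges to $b_0$ pointwise but not in norm. Lemma \ref{lem:jordan} now shows that $\|\cdot\|$ is dominated by a multiple of $\|\cdot\|_{\Tr}$. By the open mapping theorem the two norms are equivalent, which contradicts Lemma \ref{lem:sequences}(3).
\end{proof}

\section*{Appendix}

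We prove the inequality used in Section 4. Let $(G,\tilde G,p)$ be as in \eqref{eq:T}, put $G'=G(1-p)+\tilde Gp$, and write $\Delta F=F(G)-F(G')$ for a function $F$ on $2n\times n$ real matrices. The spectral gap of this resampling is only of order $1/n$. For bounded functions we gain a square root by smoothing, as in Ledoux's proof of Buser's inequality \cite{Le}.

\begin{proposition}\label{prop:gaussian} If $f$ is measurable, $|f|\leq1$ and $\E f(G)=0$, then
$$
\|f\|_2^3\leq C\sqrt n\,\|\Delta f\|_1.
$$
\end{proposition}

\begin{proof} Write $F=\sum_dF_d$ for the Hermite expansion of a square integrable function. Let
$$
O_tF(G)=\E_H\,F\big(e^{-t}G+\sqrt{1-e^{-2t}}\,H\big)=\sum_de^{-td}F_d(G)
$$
be the Ornstein--Uhlenbeck semigroup, where $H$ is an independent copy of $G$. We claim that
\begin{align}
\|\Delta F\|_2^2&\geq2\sum_d\frac d{2n+3d}\|F_d\|_2^2,\label{eq:L2}\\
\|\Delta O_tf\|_1&\leq\|\Delta f\|_1,\label{eq:L1}\\
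\|\Delta O_tf\|_4&\leq C(nt)^{-1/2}.\label{eq:L4}
\end{align}

For \eqref{eq:L2}, identify the Hermite space of degree $d\geq1$ with the symmetric tensors in the complexification of $(\mathbb R^{2n}\otimes\mathbb R^n)^{\otimes d}$. Let $p_i$ be $p$ acting on the $i$-th copy of $\mathbb R^n$. Given $p$, the cross covariance of $G$ and $G'$ is $1\otimes(1-p)$, so
$$
\|\Delta F\|_2^2=2\sum_d\E\Big\langle\Big(1-\prod_{i=1}^d(1-p_i)\Big)F_d,F_d\Big\rangle.
$$
Put $W=\sum_ip_i$, so that $\E W=d/n$. The fourth moments of the uniform measure on the sphere give, for $i\neq j$,
$$
\E\,p_ip_j=\frac{1+\sigma_{ij}+n\,e_{ij}}{n(n+2)}.
$$
Here $\sigma_{ij}$ flips the two copies of $\mathbb R^n$, and $e_{ij}$ projects their tensor product onto $\sum_k\xi_k\otimes\xi_k$, for an orthonormal basis $(\xi_k)$. Since $\|e_{ij}e_{ik}\|=1/n$ for $j\neq k$, we have $\|\sum_{j\neq i}e_{ij}\|\leq1+d/n$ for each $i$. Hence
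$$
\E W^2\leq\frac dn+\frac{2d^2+nd(1+d/n)}{n^2}=\frac{2d}n+\frac{3d^2}{n^2}.
$$
The operator $1-\prod_i(1-p_i)$ is the support projection of $W$, so it dominates $2\lambda W-\lambda^2W^2$ for every real $\lambda$. Taking expectations with $\lambda=n/(2n+3d)$ proves \eqref{eq:L2}.

For \eqref{eq:L1}, let $(H,\tilde H)$ be an independent copy of $(G,\tilde G)$ and put $H'=H(1-p)+\tilde Hp$. Then $e^{-t}(G,G')+\sqrt{1-e^{-2t}}\,(H,H')$ has the same law as $(G,G')$, and Jensen's inequality applies.

For \eqref{eq:L4} we may assume that $f$ is real. By Gaussian integration by parts, the gradient of $F=O_tf$ has Hilbert--Schmidt norm at most $(e^{2t}-1)^{-1/2}\leq t^{-1/2}$ everywhere. Following the rotation argument of Maurey and Pisier, join $G$ to $G'$ by
$$
G_\theta=G(1-p)+(G\cos\theta+\tilde G\sin\theta)p,\qquad0\leq\theta\leq\pi/2.
$$
For each $\theta$, the pair $(G_\theta,\frac{d}{d\theta}G_\theta)$ has the law of $(G,\tilde Gp)$. Therefore
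$$
\|\Delta F\|_4\leq\frac\pi2\,\big\|\langle\nabla F(G),\tilde Gp\rangle\big\|_4.
$$
For a fixed matrix $Y$ we have $\E\langle Y,\tilde Gp\rangle^4=3\,\E\|Yp\|_{HS}^4\leq9\|Y\|_{HS}^4/n^2$. Since $\tilde Gp$ is independent of $G$, this proves \eqref{eq:L4}.

Now put $I=\|\Delta f\|_1\leq2$. Let $r\leq n$ be a power of $2$ (including $r=1$), and take $F=O_{1/r}f$. The three claims and H\"older's inequality give
$$
\frac rn\sum_{r\leq d<2r}\|f_d\|_2^2\leq C\|\Delta F\|_2^2\leq C\|\Delta F\|_1^{2/3}\|\Delta F\|_4^{4/3}\leq CI^{2/3}\Big(\frac rn\Big)^{2/3}.
$$
So this block of degrees contributes at most $CI^{2/3}(n/r)^{1/3}$ to $\|f\|_2^2$. By \eqref{eq:L2}, the degrees $d>n$ contribute at most $\frac52\|\Delta f\|_2^2\leq5I$. As $f_0=0$, summing over $r$ gives $\|f\|_2^2\leq CI^{2/3}n^{1/3}$.
\end{proof}

\end{document}
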